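\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\title{Bures--Hall and Hilbert--Schmidt Ensembles:\\ Power Laws for Entanglement Convertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the probability that one random bipartite pure state can be converted into another, by local operations and classical communication, decays with the dimension. Nielsen conjectured that it tends to zero, which was proved by Jain, Kwan and Michelen. Cunden, Facchi, Florio and Gramegna predicted a power law from simulations. We prove the power law for both the Hilbert--Schmidt and the Bures--Hall ensemble and identify its exponent. For subsystem dimensions $n$ and $m$ with $m/n$ tending to a finite limit greater than one, the probability is $n^{-4\theta_0/3+o(1)}$, whatever the limit and the ensemble. For $m=n$ the Hilbert--Schmidt exponent is exactly twice as large, and the Bures--Hall exponent is $2\theta_0/3+3\theta_1$. Here $\theta_0$ and $\theta_1$ are the persistence exponents of two explicit stationary Gaussian processes.
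\end{abstract}

\section{Introduction}

The entanglement of a pure state in $\mathcal H_n\otimes\mathcal H_m$, $n\le m$, is determined by the eigenvalues $\mu=(\mu_1,\dots,\mu_n)$ of its reduced density matrix. For the two standard models of a random state, these have a joint probability density (jpd) proportional to
\begin{equation}\label{fixed}
\delta\Big(\sum_i\mu_i-1\Big)\prod_{i<j}\frac{(\mu_i-\mu_j)^2}{(\mu_i+\mu_j)^{\chi}}\prod_i\mu_i^{m-n-\chi/2}.
\end{equation}
The value $\chi=0$ gives the Hilbert--Schmidt ensemble, which describes a uniformly distributed pure state. The value $\chi=1$ gives the Bures--Hall ensemble, which for $m=n$ is the volume measure of the Bures metric~\cite{Hall,ZS,FK}.

These ensembles have mostly been studied one entropy at a time, beginning with Page's formula~\cite{Page}. Sarkar and Kumar~\cite{SK} computed the level density and the average Havrda--Charv\'at--Tsallis entropies of the Bures--Hall ensemble. They conjectured simple formulae for the average von Neumann entropy and purity, and asked about the fluctuations of the entropies and about further structure in the spectrum. Wei proved their formulae and found the variance of the von Neumann entropy~\cite{Wei1,Wei2}. Its skewness and the spectral moments are treated in~\cite{WHW1,WHW2}, and its higher Hilbert--Schmidt cumulants in~\cite{HW}.

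No single entropy decides whether one state is operationally more entangled than another. By Nielsen's theorem~\cite{Nielsen}, a state with spectrum $\mu'$ can be converted into a state with spectrum $\mu$ by local operations and classical communication if and only if $\mu'\prec\mu$. This means that, for every $k$, the sum of the $k$ largest entries of $\mu$ is at least that of $\mu'$. Equivalently, \emph{every} entropy $\sum_if(\mu_i)$ with $f$ concave is at least as large for $\mu'$ as for $\mu$. For independent samples from~\eqref{fixed}, put
\[
\Pi_\chi(n,m)=\P(\mu'\prec\mu).
\]
Nielsen conjectured that $\Pi_0\to0$ as the dimensions grow, and Jain, Kwan and Michelen proved this~\cite{JKM}. Cunden, Facchi, Florio and Gramegna~\cite{CFFG} had recast the question as a persistence problem and predicted that the decay is algebraic. Their simulations give an exponent of roughly $0.8$ for balanced bipartitions and roughly $0.4$ for unbalanced ones. We know of no earlier proof of a polynomial bound, from above or from below, in either ensemble.

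Here we prove the power law and identify the exponents. Let $Z_\chi(t)$, $t\in\mathbb R$, be the centred stationary Gaussian process with covariance
\begin{equation}\label{cov}
\cC_\chi(t)=\int_{-\infty}^{\infty}\frac{\sinh(\pi\omega)\,e^{i\omega t}\,d\omega}{\omega(1+\omega^2)(2\cosh\pi\omega-\chi)},
\end{equation}
and define its persistence exponent by
\begin{equation}\label{theta}
\theta_\chi=-\lim_{L\to\infty}\frac1L\ln\P\big(Z_\chi\ge0\text{ on }[0,L]\big).
\end{equation}

\begin{theorem}\label{main}
The limits~\eqref{theta} exist, with $\frac14\le\theta_0\le\frac12$ and $\frac16\le\theta_1\le\frac13$. As $n\to\infty$,
\begin{align*}
\Pi_\chi(n,m)&=n^{-4\theta_0/3+o(1)}\qquad\text{for }\chi=0,1,\text{ if }m/n\to\tau\in(1,\infty),\\
\Pi_0(n,n)&=n^{-8\theta_0/3+o(1)},\\
\Pi_1(n,n)&=n^{-2\theta_0/3-3\theta_1+o(1)}.
\end{align*}
\end{theorem}

In particular the two Hilbert--Schmidt exponents are in the exact ratio $2:1$. The exponent is a sum of contributions from the two edges of the spectrum. Near an edge, the partial sums of eigenvalues fluctuate like $Z_0$ or $Z_1$, with the logarithm of the distance to the edge playing the role of time. A soft edge provides a time interval of length $\frac23\ln n$. The Hilbert--Schmidt hard edge provides $2\ln n$, and the Bures--Hall hard edge $3\ln n$.

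The reduction to a stationary process in logarithmic time follows work on random polynomials~\cite{DPSZ}. Our rigidity estimate adapts the high-moment loop equation method of Bourgade, Mody and Pain~\cite{BMP}, and Gaussian approximation through loop equations comes from~\cite{Joh,LLW}. Related quadratic and cubic equations are known for the $O(1)$ and Cauchy matrix models~\cite{EK,BGS}. A central limit theorem alone does not see an event of polynomially small probability. We therefore also prove that different scales decouple, using a static form of the maximum principle familiar from Dyson Brownian motion.

Section~\ref{sec2} states the results we need on the unrestricted trace ensembles. Section~\ref{sec3} derives the power laws from them, and section~\ref{sec4} treats the constants $\theta_\chi$. Section~\ref{sec5} lists what remains open. The propositions of section~\ref{sec2} are proved in the appendices.

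\section{Unrestricted trace ensembles}\label{sec2}

Put $a=m-n$, and let $0<\lambda_1<\dots<\lambda_n$ have a jpd proportional to
\begin{equation}\label{unres}
\prod_{i<j}\frac{(\lambda_i-\lambda_j)^2}{(\lambda_i+\lambda_j)^\chi}\prod_i\lambda_i^{a-\chi/2}e^{-\lambda_i}.
\end{equation}
By homogeneity, $T=\sum_i\lambda_i$ is a gamma variable of shape $mn-\chi n^2/2$, and $(\lambda_i/T)$ has the law~\eqref{fixed}. A prime on a random quantity refers to an independent copy.

Throughout, either $m=n$ (the square case) or $m/n\to\tau\in(1,\infty)$ (the rectangular case), and $n$ is large. Positive constants $c,C$ do not depend on $n$ and may change from line to line, and $\asymp$ denotes equality up to such constants. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$.

\subsection{Monotonicity}

In the variables $t_i=\ln\lambda_i$ the density is proportional to $e^{-H}$, where
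\begin{equation}\label{H}
H=\sum_{i<j}U(t_j-t_i)+\sum_iV(t_i),\qquad V(t)=e^t-\mathrm{const}\cdot t.
\end{equation}
Here $U(x)=-2\ln\sinh(x/2)+\chi\ln\cosh(x/2)$ for $x>0$, and $U=+\infty$ otherwise. The function $U''$ is positive and decreasing, and
\begin{equation}\label{U2}
U''(t_j-t_i)\le\frac{3}{4\sinh^2((t_j-t_i)/2)}=\frac{3\lambda_i\lambda_j}{(\lambda_i-\lambda_j)^2}.
\end{equation}

We use two classical facts~\cite{KR}. If probability densities $f,g$ on $\mathbb R^K$ satisfy
\begin{equation}\label{holley}
f(x)g(\tilde x)\le f(x\wedge\tilde x)\,g(x\vee\tilde x),
\end{equation}
then $g$ stochastically dominates $f$ (Holley's inequality). If~\eqref{holley} holds with $g=f$, then increasing events are positively correlated under $f$ (the FKG inequality).

Since $U$ is convex, $H$ is submodular. So FKG applies to the pair $(t,-t')$, also after conditioning on any set of coordinates.

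\subsection{Loop equations and limiting density}

Write $D_i=\partial/\partial t_i$ and $\dv v=\sum_i(D_iv_i-v_iD_iH)$. Integration by parts gives
\begin{equation}\label{ibp}
\E[\Phi\,\dv v]=-\E\sum_iv_iD_i\Phi.
\end{equation}
For non-real $z$ let
\[
u_i=\frac z{z-\lambda_i},\qquad\hat u_i=\frac z{z+\lambda_i},\qquad w=w(z)=a+\sum_iu_i.
\]
For $\chi=0$ define
\[
\hat w=b_i=a,\qquad P(w)=Q=w^2-(a+z)w+mz.
\]
For $\chi=1$ define $\hat w=w(-z)$, $b_i=w(-\lambda_i)$ and
\[
P(w)=w^3-zw^2-a^2w+m^2z,\qquad Q=w^2+\hat w^2-w\hat w-z(w-\hat w)-a^2.
\]

\begin{proposition}\label{loop}
For every configuration, $Q=\dv(u+\chi\hat u)$. For $\chi=1$, in addition,
\begin{equation}\label{cubic}
P(w)=\dv v-\sum_i(u_i+\hat u_i)D_iw+\frac{w-\hat w}4,\qquad v_i=w(u_i+\hat u_i)+b_i(u_i-\hat u_i).
\end{equation}
\end{proposition}

As shown in appendix~\ref{appA}, the root of $P$ that tends to $m$ at infinity has the form
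\[
w_*(z)=a+\int\frac z{z-\lambda}\,\nu(d\lambda),
\]
where $\nu$ is a measure of mass $n$ on an interval $[E_-,E_+]$. In the square case $E_-=0$, and we call this edge \emph{hard}. The other edges are \emph{soft}. To each edge we attach numbers $\beta$ and $\chi_e$, and we put $\theta=\theta_{\chi_e}$:
\[
\begin{array}{l|cc}
\text{edge}&\beta&\chi_e\\\hline
\text{soft, either ensemble}&2/3&0\\
\text{hard, Hilbert--Schmidt}&2&0\\
\text{hard, Bures--Hall}&3&1
\end{array}
\]

\subsection{Fluctuations near an edge}

Fix an edge $E=E_\pm$. Upper signs refer to $E_+$. Let $y=\pm(E-\lambda)$ be the distance into the spectrum. Label the eigenvalues $\lambda_{(1)},\lambda_{(2)},\dots$ starting from this edge, with coordinates $y_1<y_2<\cdots$. Let $N(y)=\#\{j:y_j\le y\}$, and let $N_*(y)$ be its counterpart for $\nu$.

Define $r_k$ by $N_*(r_k)=k$, and put $\gamma_k=E\mp r_k$ and $\Delta_k=r_k/(k\gamma_k)$. Thus $\Delta_k$ is the local spacing in the variable $t$. For $k\le3n/4$,
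\begin{equation}\label{scales}
r_k\asymp n(k/n)^\beta,\qquad\Delta_k\asymp\begin{cases}n^{-2/3}k^{-1/3}&\text{(soft)},\\k^{-1}&\text{(hard)}.\end{cases}
\end{equation}
The quantities of interest are
\[
S_k=\sum_{j\le k}\lambda_{(j)},\qquad X_k=\pm\ln\frac{S_k}{S_k'},\qquad Y(r)=\int\Big(1-\frac yr\Big)_+d(N-N_*)=\frac1r\int_{-\infty}^r(N-N_*)\,dy.
\]
We use the scales
\[
\ell=\ln\ln n,\qquad L=\ell^2,\qquad k_0=\lceil e^{\ell^4}\rceil,\qquad k_1=\lfloor n/k_0\rfloor.
\]

\begin{proposition}[Rigidity]\label{rigid}
(a) Let $k\le3n/4$ and $\ln(k+2)\le q\le(\ln n)^2$. With probability at least $1-e^{-q}$,
\[
\sup_{y\le r_k}|N(y)-N_*(y)|\le(Cq)^C\quad\text{and}\quad y_1\ge-(Cq)^Cr_1.
\]
(b) With probability tending to one, $|Y(r)|\le\ell^C$ for all $r\in[r_{k_1},r_{n/2}]$.
\end{proposition}

Let $\varphi$ be a sufficiently large fixed power of $\ln n$. Let $\Omega$ be the event that, for both samples and both edges,
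\[
\sup|N-N_*|\le\varphi,\qquad y_1\ge-\varphi r_1,\qquad|T/\E T-1|\le\varphi/n.
\]
Its complement has negligible probability. On $\Omega$ we have $|Y|+|dY/d\ln r|\le C\varphi$ for $r\ge\varphi r_1$. For $\varphi^3\le k\le n/2$ we also have
\begin{equation}\label{XY}
|\ln(\lambda_{(k)}/\gamma_k)|\le C\varphi\Delta_k,\qquad S_k\asymp k\gamma_k,\qquad
\pm\frac{S_k-S_k'}{r_k}=Y(r_k)-Y'(r_k)+O\Big(\frac{\varphi^2}k\Big).
\end{equation}
Indeed, $\sum_{j\le k}(r_k-y_j)$ and $\sum_j(r_k-y_j)_+$ differ by at most $\varphi$ terms, each of size $O(\varphi r_k/k)$. Consequently $X_k/\Delta_k$ equals the last expression in~\eqref{XY} times a factor $\asymp1$.

A \emph{window} is a set $I=\{k:R\le r_k\le e^LR\}$ with $r_{k_0}\le R\le e^{-L}r_{k_1}$.

\begin{proposition}[One window]\label{window}
For each fixed real $A$, uniformly over windows,
\[
\P\big(X_k\ge A\Delta_k/\ell\text{ for all }k\in I\big)=e^{-(\theta+o(1))L}.
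\]
\end{proposition}

Let $\cF_K$ be generated by all eigenvalues of the two samples except the $K$ nearest to the edge in each.

\begin{proposition}[Decoupling]\label{decouple}
Let $\varphi^3\le K\le n/4$. Given a family of nonempty sets $J\subset\{1,\dots,K\}$ and real numbers $x_J$, put
\[
\cA(h)=\Big\{\pm\ln\frac{\sum_{j\in J}\lambda_{(j)}}{\sum_{j\in J}\lambda'_{(j)}}\ge x_J+h\text{ for all }J\Big\}.
\]
With $h_K=C\varphi\Delta_K$, the following holds outside an $\cF_K$-measurable event of probability at most $\P(\Omega^c)$:
\[
\P(\cA(h_K))-\P(\Omega^c)\le\P(\cA(0)\mid\cF_K)\le2\,\P(\cA(-h_K)).
\]
\end{proposition}

The indices outside $[k_0,k_1]$ cost only a factor $n^{-o(1)}$. Put $k_2=\lfloor\varphi^4k_1\rfloor$, and let $\cM$ be the event that, at both edges,
\[
X_k\ge\Delta_k\quad(k_1\le k\le k_2),\qquad X_k\ge\pm\ln(T/T')\quad(k_2\le k\le n/2).
\]

\begin{proposition}[Extreme and bulk indices]\label{ends}
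We have $\P(\cM)\ge e^{-\ell^C}$. At each edge, $\P(X_k\ge\Delta_{k_1}\text{ for all }k\le k_0)\ge e^{-\ell^C}$.
\end{proposition}

\section{Fixed trace ensembles and convertibility}\label{sec3}

The relation $\mu'\prec\mu$ is equivalent to
\begin{equation}\label{major}
X_k\ge\pm\ln(T/T')\qquad\text{for all }k\le n/2,\text{ at both edges}.
\end{equation}
On $\Omega$ we have $|\ln(T/T')|\le3\varphi/n$, which is $o(\Delta_k/\ell)$ for $k\le k_2$. We shall prove
\begin{equation}\label{goal}
\Pi_\chi(n,m)=n^{-\beta_+\theta_+-\beta_-\theta_-+o(1)},
\end{equation}
where the subscripts name the edges. By the table above, this gives the three power laws in Theorem~\ref{main}.

\subsection{Upper bound}

At each edge choose integers $k_0=K_0<K_1<\dots<K_B\le k_1$ and windows
\[
I_b\subset[\varphi^4K_{b-1},\,\varphi^{-4}K_b].
\]
By~\eqref{scales} this can be done with $\ln(r_{K_b}/r_{K_{b-1}})=L+O(\ell)$ and $BL=(\beta+o(1))\ln n$.

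For $k\in I_b$, define $\widetilde X_k$ like $X_k$ but with the truncated sums $S_k-S_{K_{b-1}}$. On $\Omega$ these sums are still of order $k\gamma_k$, and~\eqref{XY} gives
\[
|S_{K_{b-1}}-S'_{K_{b-1}}|\le C\varphi\,r_{K_{b-1}}=o(r_k/\ell).
\]
So on $\Omega$, a lower bound $-C\Delta_k/\ell$ for one of $X_k$ and $\widetilde X_k$ implies such a bound for the other, with a different constant. In particular, for a suitable constant $A$, \eqref{major} and $\Omega$ imply all of the events
\[
\cA_b=\{\widetilde X_k\ge-A\Delta_k/\ell\text{ for all }k\in I_b\}.
\]

For $k\in I_b$ we have $h_{K_b}\le C\varphi^{-1/3}\Delta_k=o(\Delta_k/\ell)$. Propositions~\ref{decouple} and~\ref{window} therefore give
\[
\P(\cA_b\mid\cF_{K_b})\le e^{-(\theta+o(1))L}
\]
outside an event of negligible probability. The events $\cA_{b'}$ with $b'>b$, and all events belonging to the other edge, are $\cF_{K_b}$-measurable. We can thus remove $\cA_1,\cA_2,\dots,\cA_B$ in turn, first at one edge and then at the other. Each edge yields the factor $e^{-(\theta+o(1))BL}=n^{-\beta\theta+o(1)}$, and the accumulated additive error is negligible. This is the upper bound in~\eqref{goal}.

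\subsection{Lower bound}

At the edge $E_\pm$, let $\cE_\pm(h)=\{X_k\ge h\text{ for all }k\le k_1\}$. Cover $[k_0,k_1]$ by $(\beta+o(1))L^{-1}\ln n$ windows. At a given edge, all conditions of the form $X_k\ge x$ are monotone in $(t,-t')$ in the same direction. Hence FKG and Propositions~\ref{window} and~\ref{ends} give
\begin{equation}\label{oneedge}
\P\big(\cE_\pm(\Delta_{k_1}/\ell)\big)\ge n^{-\beta_\pm\theta_\pm-o(1)}.
\end{equation}

The two edges are monotone in opposite directions, and $\cM$ is not monotone. To combine them we condition. Put $\cE_\pm=\cE_\pm(3\varphi/n)$, and let $\cF^\pm$ be the $\sigma$-field $\cF_{k_2}$ of the edge $E_\pm$. Since $3\varphi/n+h_{k_2}\le\Delta_{k_1}/\ell$, Proposition~\ref{decouple} and~\eqref{oneedge} show that
\[
\P(\cE_\pm\mid\cF^\pm)\ge n^{-\beta_\pm\theta_\pm-o(1)}
\]
outside an event of negligible probability.

Given $\cF^\pm$, the event $\cM$ \emph{is} monotone in the remaining variables, in the same direction as $\cE_\pm$. For example, raising one of the $k_2$ largest eigenvalues raises $S_k/T$ at the upper edge for every $k\ge k_2$, and lowers $S_k/T$ at the lower edge. Also, $\cE_+$ is $\cF^-$-measurable. Conditional FKG now gives
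\begin{align*}
\P(\cM\cap\cE_+\cap\cE_-)&\ge n^{-\beta_-\theta_--o(1)}\big(\P(\cM\cap\cE_+)-\P(\Omega^c)\big),\\
\P(\cM\cap\cE_+)&\ge n^{-\beta_+\theta_+-o(1)}\big(\P(\cM)-\P(\Omega^c)\big).
\end{align*}
By Proposition~\ref{ends}, $\P(\cM)=n^{-o(1)}$. The event $\cM\cap\cE_+\cap\cE_-\cap\Omega$ implies~\eqref{major}, so~\eqref{goal} follows.

\section{Persistence exponents}\label{sec4}

It remains to prove the first sentence of Theorem~\ref{main}. Summing residues in~\eqref{cov} gives
\begin{equation}\label{series}
\cC_\chi(t)=\sum_{p>0,\ 2\cos\pi p=\chi}\frac{e^{-p|t|}}{p(1-p^2)}.
\end{equation}
The smallest $p$ is $\alpha=\frac12$ for $\chi=0$ and $\alpha=\frac13$ for $\chi=1$. Every other $p$ satisfies $p>1$ and $p\ge3\alpha$, so its coefficient is negative.

By~\eqref{cov}, $\cC_\chi$ is even and continuously differentiable, so its derivative vanishes at zero. It follows from~\eqref{series} that $\cC_\chi(t)/\cC_\chi(0)$, $t\ge0$, is a convex combination of the functions
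\[
\frac{pe^{-\alpha t}-\alpha e^{-pt}}{p-\alpha}=e^{-\alpha t}\Big(1+\alpha\int_0^te^{-(p-\alpha)s}ds\Big),\qquad p\ge3\alpha.
\]
These decrease with $p$. Therefore
\begin{equation}\label{sandwich}
e^{-\alpha t}\le\frac{\cC_\chi(t)}{\cC_\chi(0)}\le\frac32e^{-\alpha t}-\frac12e^{-3\alpha t}.
\end{equation}

Slepian's inequality~\cite{Slepian} says that increasing the correlations of a Gaussian process increases its probability of staying nonnegative. As $\cC_\chi>0$, the probability in~\eqref{theta} is supermultiplicative in $L$, so the limit exists. The left side of~\eqref{sandwich} belongs to an Ornstein--Uhlenbeck process, whose exponent is $\alpha$. The right side belongs to integrated Brownian motion in logarithmic time, whose exponent is $\alpha/2$~\cite{Sinai,BMS}. Hence $\alpha/2\le\theta_\chi\le\alpha$. This completes the proof of Theorem~\ref{main}.

\section{Summary and Outlook}\label{sec5}

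The probability that two random pure states are ordered by entanglement follows a power law in both the Hilbert--Schmidt and the Bures--Hall ensemble. Its exponent depends only on the types of the two spectral edges. The single value $\theta_0\approx0.3$ would account for both exponents seen in the simulations of~\cite{CFFG}, and lies within the proved bounds.

We have not evaluated $\theta_0$ or $\theta_1$ in closed form; few persistence exponents of non-Markovian processes are known exactly~\cite{BMS}. In particular, we have not shown that the two square exponents differ. We have also not replaced $n^{o(1)}$ by a constant, or treated the regimes $0<m-n=o(n)$ and $m/n\to\infty$.

\appendix

\section{Loop equations and the limiting density}\label{appA}

\paragraph{Proof of Proposition~\ref{loop}.}
Put $g_i=a+\sum_{j\ne i}\lambda_i/(\lambda_i-\lambda_j)$. In both ensembles,
\[
-D_iH=2g_i+1-b_i-\lambda_i,\qquad D_iu_i=u_i^2-u_i,
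\]
and $w=u_i+g_i+O(z-\lambda_i)$ near $z=\lambda_i$. So $Q$ has the same principal part there as
\[
u_i^2+(2g_i-b_i-\lambda_i)u_i=D_iu_i-u_iD_iH.
\]
Both $Q$ and $\dv(u+\chi\hat u)$ are rational in $z$, bounded at infinity, zero at $z=0$, and even when $\chi=1$. Hence they coincide.

For $\chi=1$, the function $P(w)-wQ=w\hat w(w-\hat w-z)+m^2z$ is odd and bounded at infinity. At $z=\lambda_i$ we have
\[
z\,\partial_z\hat w=\sum_j\frac{\lambda_i\lambda_j}{(\lambda_i+\lambda_j)^2}=D_ib_i+\frac14.
\]
Its principal part there is therefore that of $b_i(D_iu_i-u_iD_iH)+(D_ib_i+\frac14)u_i$. It follows that
\[
P(w)-wQ=\dv\big(b(u-\hat u)\big)+\tfrac14(w-\hat w).
\]
Together with the first identity, this gives~\eqref{cubic}.\qed

\paragraph{The limiting density.}
Let $\hat w_*$ be $a$ for $\chi=0$ and $w_*(-z)$ for $\chi=1$. Put
\[
\tilde w=z+\hat w_*-w_*,\qquad d=w_*-\tilde w.
\]
For $\chi=0$ the roots of $P$ are $w_*$ and $\tilde w$. Then $d^2=(z-E_-)(z-E_+)$ with $E_\pm=(\sqrt m\pm\sqrt n)^2$, and $\nu$ is the Marchenko--Pastur law.

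For $\chi=1$ the roots are $w_*$, $\tilde w$ and $-\hat w_*$. The equation $P=0$ reads
\[
z=w+\frac{m^2-a^2}2\Big(\frac1{w-m}+\frac1{w+m}\Big),
\]
a curve which also occurs for Gaussian matrices with an external source~\cite{BK}. For $\Im z>0$ no root lies on the real axis or on the negative imaginary axis. Following the roots from infinity, we see that $w_*$ stays in the fourth quadrant, $-\hat w_*$ in the third, and $\tilde w$ in the upper half-plane.

The real graph of $z(w)$ shows that $w_*$ has non-real boundary values exactly between the two nonnegative critical values $E_-<E_+$. The critical points are simple, except for $w=0$ when $a=0$. Since $w_*$ is bounded, with $w_*(\infty)=m$ and $w_*(0)=a$, it has the stated representation, with $\lambda\,d\nu/d\lambda=|\Im w_*|/\pi$.

Write $\zeta=\pm(E-z)$. At an edge with $\chi_e=0$, $d^2$ has a simple zero. Thus, for some $c_e\asymp\sqrt n$,
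\begin{equation}\label{exp0}
d\sim\mp2c_e(-\zeta)^{1/2},\qquad\lambda\,\frac{d\nu}{d\lambda}\sim\frac{c_e}\pi y^{1/2}.
\end{equation}
At the edge with $\chi_e=1$ we have $w_*^3=-z(n^2-w_*^2)$, so
\begin{equation}\label{exp1}
w_*\sim n^{2/3}(-z)^{1/3},\qquad\lambda\,\frac{d\nu}{d\lambda}\sim\frac{\sqrt3}{2\pi}n^{2/3}\lambda^{1/3}.
\end{equation}
The relative errors are bounded by a constant times a positive power of $|\zeta|/n$ or $y/n$. This proves~\eqref{scales}.

Fix a large constant $C_0$, and write
\[
\mathcal D=\{\Re z\ge0,\ \Im z>0,\ |z|\le C_0n\},\qquad\eta=\Im z,\qquad\sigma=\eta/|z|.
\]
Let $\kappa$ be the distance from $\Re z$ to $[E_-,E_+]$, and put $\varrho=|w_*|+|\hat w_*|+|z|$. In $\mathcal D$, $|d|$ is of order $\sqrt{n|\zeta|}$ near a soft edge, of order $\varrho$ near a hard edge, and of order $n$ elsewhere. Moreover,
\begin{equation}\label{facts}
|\Im w_*|\le\Im\tilde w\le|d|,\qquad\varrho\le C|d|/\sigma,\qquad
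\begin{cases}\Im\tilde w\ge c|d|&\text{if }\kappa\le\eta,\\ \Im\tilde w\le C|d|\eta/\kappa&\text{if }\kappa\ge\eta.\end{cases}
\end{equation}
The first chain follows from the definition of $\tilde w$. The other bounds follow from the local expansions near the edges, and elsewhere from compactness after rescaling by $n$.

\section{Proof of the rigidity estimates}\label{appB}

Write $\xi=O_*(B)$ if $\|\xi\|_{L^q}\le(Cq)^CB$ for all $q\ge1$. In that case $|\xi|\le e(Cq)^CB$ with probability at least $1-e^{-q}$. Let $\delta w=w-w_*$, let $G=(w-a)/z=\sum_i(z-\lambda_i)^{-1}$, and let $\delta G=\delta w/z$. For $\Im z>0$,
\begin{equation}\label{ward}
|u_i|,|\hat u_i|\le1/\sigma,\qquad\sum_i|D_iw|=|\Im w|/\sigma.
\end{equation}

\paragraph{Step 1: the left half-plane.}
We claim that
\begin{equation}\label{left}
\|\delta w(z)\|_{L^q}\le C\sqrt q\qquad(\Re z\le0).
\end{equation}
The function $\delta w$ is bounded and analytic in this half-plane. By the Poisson formula it is enough to treat $z=i\eta$, $\eta>0$. Then $w-a$ and $w_*-a$ lie in the fourth quadrant. Put
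\[
\Xi(x)=(|w_*|+\eta+x)(|w_*|+x)^\chi.
\]

For $\chi=0$, the three terms in $w-\tilde w=w+(w_*-a)-i\eta$ lie in one closed quadrant. For $\chi=1$, write $w_*=A-iB$. Vieta's formulae give $A^2=a^2+3B^2+2\eta B$, and the other two roots are $-A-iB$ and $i(\eta+2B)$. In both cases it follows that
\[
|P(w)|\asymp|\delta w|\,\Xi(|\delta w|),\qquad|\partial_wP|+|w|^{1+\chi}\le C\,\Xi(|\delta w|).
\]

For $\chi=1$ we have $b_i\le w(-\eta)\max(1,\lambda_i/\eta)$ and $w(-\eta)\le\sqrt2\,|w(i\eta)|$. So $|v_i|\le C|w|$, and the other terms on the right of~\eqref{cubic} are $O(|w|)$. Apply~\eqref{ibp} with $\Phi=P^{q-1}\bar P^q$, for an integer $q$. In both ensembles we obtain
\[
\E|P|^{2q}\le C\,\E\big[q\,|P|^{2q-2}\,\Xi(|\delta w|)^2+\chi|w|\,|P|^{2q-1}\big].
\]
Let $x_0$ be a large constant times $\sqrt q$. Where $|\delta w|\ge x_0$, the integrand on the right, including the factor $C$, is at most $\frac12|P|^{2q}$. Elsewhere it is at most $(Cx_0\Xi(x_0))^{2q}$. Thus $\|P\|_{L^{2q}}\le Cx_0\Xi(x_0)$. Since $|\delta w|\le x_0+C|P|/\Xi(x_0)$, \eqref{left} follows.

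\paragraph{Step 2: the region $\mathcal D$.}
Put $Q_*=(w-w_*)(w-\tilde w)$, and let $\Lambda$ be the distance from $w$ to the nearer of $w_*$ and $\tilde w$. Then $|Q_*|\asymp\Lambda(\Lambda+|d|)$, and~\eqref{facts} gives
\[
|\partial_wQ_*|\,|\Im w|\le(2\Lambda+|d|)(\Lambda+\Im\tilde w)\le C(|Q_*|+|d|\Im\tilde w).
\]
Also, $Q-Q_*=(\hat w-\hat w_*)(\hat w+\hat w_*-w+z)$, and the first factor is controlled by~\eqref{left}.

Apply~\eqref{ibp} to $Q=\dv(u+\chi\hat u)$ with $\Phi=Q_*^{q-1}\bar Q_*^q$. By~\eqref{ward} and H\"older's inequality, $x=\|Q_*\|_{L^{2q}}$ satisfies
\[
x^2\le Cq\sigma^{-2}(x+|d|\Im\tilde w)+C\sqrt q\,(\sqrt q+\sqrt x+\varrho)\,x.
\]
Therefore
\begin{equation}\label{Qbound}
Q_*=O_*\Big(\sigma^{-2}+\sigma^{-1}\sqrt{|d|\Im\tilde w}+\varrho\Big).
\end{equation}
By~\eqref{facts} the scale on the right is at most $C(\sigma^{-2}+|d|/\sigma)$, so $\Lambda=O_*(1/\sigma)$.

Suppose that $\kappa\le\eta$. Since $\Im w<0$, we have $|w-\tilde w|\ge\Im\tilde w\ge c|d|$. Hence $|\delta w|\le C\Lambda$, and
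\begin{equation}\label{local}
\delta G=O_*(1/\eta)\qquad(z\in\mathcal D,\ \kappa\le\eta).
\end{equation}

\paragraph{Step 3: outliers.}
The Bures--Hall density is the Hilbert--Schmidt density times a decreasing function. By FKG and the usual tail bound for the norm of a Gaussian matrix, $\P(\lambda_n>Cn)\le e^{-cn}$ and $\E\lambda_n^2\le Cn^2$ in both ensembles.

Let $\Re z\in[E_-/2,Cn]$ lie at distance $\kappa\ge r_1$ outside a soft edge. Put $k=\kappa^{3/2}n^{-1/2}$ and $\eta=\kappa k^{-2/3}$, so that $\sigma|d|\asymp k^{1/3}$. From~\eqref{facts} and~\eqref{Qbound},
\[
\sigma|\Im w|\le C\sigma|Q_*|/|d|+\sigma\Im\tilde w=O_*(k^{-1/3}).
\]
An eigenvalue within $\eta$ of $\Re z$ would force $\sigma|\Im w|\ge c$. This has probability at most $C\exp(-ck^c)$. Each dyadic range of $\kappa$ is covered by $O(k^{2/3})$ such intervals.

In the rectangular case we must also exclude $(0,E_-/2)$. There $|d|\asymp n$, and the choice $\sigma=n^{-2/3}$ gives $\sigma|\Im w|=O_*(n^{-1/3})$ in the same way. Polynomially many intervals cover $[e^{-n^2},E_-/2]$. The known normalization constants (see~\cite{SK} for $\chi=1$) show that $\E\prod_i\lambda_i^{-1}$ equals
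\[
\prod_{j=1}^n\frac1{j+a-1}\quad(\chi=0),\qquad\prod_{j=1}^n\frac{4(j+a-1)}{(j+2a-1)(j+2a-2)}\quad(\chi=1).
\]
Both are at most one. Hence $\P(\lambda_1\le e^{-n^2},\,\lambda_n\le Cn)\le e^{-n^2}(Cn)^n$.

Summing these bounds shows that, at a soft edge, $y_1>-\kappa_0$ with probability at least $1-\frac12e^{-q}$, where $\kappa_0=(Cq)^Cr_1$.

\paragraph{Step 4: counting.}
Fix $j\le k$. Integrate $\delta G$ around a rectangle in the $\zeta$-plane with vertical sides at $r_j$ and $-\kappa_0$ and half-height $\max(r_j,\kappa_0)$. At a hard edge, use $r_j$ in place of $\kappa_0$. When $y_1>-\kappa_0$, this computes $N(r_j)-j$.

Where a vertical side meets the positive $z$-axis, at $x$ say, we treat the part $|\Im z|\le\eta_0=r_j/j$ separately. We use
\[
\Big|\arctan\frac{\eta_0}s-\frac{\eta_0s}{s^2+\eta_0^2}\Big|\le\frac{C\eta_0^2}{s^2+\eta_0^2}.
\]
It bounds that part of the integral by $C\eta_0(|\delta G|+|\Im G_*|)$, evaluated at $x+i\eta_0$, where $G_*=G-\delta G$. Here $\eta_0|\Im G_*|\le C$.

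On the remaining contour, including the points $x+i\eta_0$, we apply~\eqref{left} or~\eqref{local}. The only exception is the outer side at a soft edge, below height $\kappa_0$. There we use $|\delta w|\le\Lambda+|d|$, and the term $|d|$ contributes $O(\kappa_0^{3/2}n^{-1/2})\le(Cq)^C$.

In total, $|N(r_j)-j|\le O_*(\ln(jq+2))+(Cq)^C$ when $y_1>-\kappa_0$. A union bound over $j\le k\le e^q$ and the monotonicity of $N$ prove Proposition~\ref{rigid}(a).

\paragraph{Step 5: part (b).}
Put
\[
W(\zeta)=\int\frac\zeta{\zeta-y}\,d(N-N_*)=(z-E)\,\delta G(z).
\]
On $\Omega$, for $r\ge r_{k_0}$, Cauchy's formula and integration by parts give
\begin{equation}\label{contour}
Y(r)=\frac1{2\pi i}\oint_{|\zeta|=r}\Big(1-\frac\zeta r\Big)W(\zeta)\frac{d\zeta}\zeta,\qquad|W(\zeta)|\le\frac{C\varphi r}{|\zeta-r|}.
\end{equation}
The arcs with $|\Im\zeta|\le r/\varphi$ contribute $O(1)$.

On the rest of the circle, $1_\Omega\,\delta G=O_*(1/|\Im z|)$. This follows from~\eqref{left} or~\eqref{local}, unless $\Re z>0$ and $\kappa>|\Im z|$. In that case~\eqref{contour} gives $|\delta w|<|d|/2$ on $\Omega$, so that $|\delta w|=\Lambda$ and Step~2 applies.

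Thus $1_\Omega Y(r)=O_*(\ln\varphi)=O_*(\ell)$. Take a union bound over a grid of mesh $1/\varphi$ in $\ln r$, with $q$ a large multiple of $\ell$. Between grid points use $|dY/d\ln r|\le C\varphi$.\qed

\section{Gaussian approximation in a window}\label{appC}

We prove Proposition~\ref{window}. Call a quantity \emph{tame} if it is $O(e^{C\ell^3})$, and \emph{tiny} if it is $O(e^{-c\ell^4})$. For $r\in[R,e^LR]$ and $k=N_*(r)$, both $1/k$ and $r/n$ are tiny.

Choose a grid $(\rho_b)$ in this range, of mesh $\varphi^{-2}$ in $\ln r$. Let $\Phi$ be a smooth function of the variables $Y_b=Y(\rho_b)$, with $\|\Phi\|_\infty+\sum_b\|\partial_b\Phi\|_\infty\le1$. Let $|\zeta|=r$ and $|\Im\zeta|\ge e^{-\ell^3}r$. We claim that
\begin{equation}\label{steinW}
\E[W(\zeta)\Phi]=\sum_b\E[\partial_b\Phi]\,\frac1{\rho_b}\int_0^{\rho_b}\cK_{\chi_e}(\zeta,y)\,dy+\text{tiny},
\end{equation}
where, with $u=\zeta/(\zeta-y)$ and $\hat u=\zeta/(\zeta+y)$,
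\[
\cK_0=\frac u{2\pi}\Big(\frac y{-\zeta}\Big)^{1/2},\qquad
\cK_1=\frac{\sqrt3}{6\pi}\Big[(u+\hat u)\Big(\frac y{-\zeta}\Big)^{1/3}+(u-\hat u)\Big(\frac y{-\zeta}\Big)^{2/3}\Big].
\]
All random quantities below have polynomially bounded second moments, so $\Omega^c$ contributes negligibly. On $\Omega$, $W(\zeta)$ is tame.

\paragraph{The case $\chi_e=0$.}
Here $|d|\asymp k|z|/r$ and $Q_*=\delta w(\delta w+d)$. If $\chi=1$ the edge is soft, and $|Q-Q_*|\le C\varphi(n+|\delta w|)$ on $\Omega$. Hence, on $\Omega$,
\[
W=\frac{z-E}{zd}\,\dv(u+\chi\hat u)+\text{tiny},
\]
the error being a tame multiple of $1/k+\sqrt{r/n}$.

Apply~\eqref{ibp}, noting that $D_iY_b=\pm(\lambda_i/\rho_b)1_{y_i<\rho_b}$. The terms with $\hat u_i$ give a tame multiple of $r/n$. The other terms give $\partial_b\Phi$ the coefficient
\[
\mp\frac1{\rho_bd}\sum_{y_i<\rho_b}\frac{\zeta\lambda_i}{\zeta-y_i}.
\]
As a function of $y_i$, the summand with its prefactor has supremum and variation at most a tame multiple of $1/k$. On $\Omega$ we may therefore replace the sum by the integral against $\nu$, with a tiny error. Then~\eqref{exp0} yields~\eqref{steinW}.

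\paragraph{The case $\chi_e=1$.}
Now $\zeta=z$, $W=\delta w$ and $|w_*|\asymp k$. Also $\partial_wP(w_*)=3w_*^2(1+\text{tiny})$. On $\Omega$, the nonlinear terms in the expansion of $P$ about $w_*$, and the last two terms in~\eqref{cubic}, are tame multiples of $k$. So
\[
W=\frac{\dv v}{\partial_wP(w_*)}+\text{tiny}.
\]
By~\eqref{ibp}, the coefficient of $\partial_b\Phi$ is $\sum_{\lambda_i<\rho_b}v_i\lambda_i/(\rho_b\,\partial_wP(w_*))$. On $\Omega$ we have $w=w_*+\text{tame}$ and $b_i=w_*(-\lambda_i)+O(\varphi)$. Replacing the sum by an integral as before, and using~\eqref{exp1}, we obtain~\eqref{steinW}.

\paragraph{The covariance.}
For $\Im\zeta>0$ and $0<\Re p<1$, Euler's integral gives
\[
\int_0^\infty u\,y^{p-1}dy=\frac{\pi(-\zeta)^p}{\sin\pi p},\qquad
\int_0^\infty\hat u\,y^{p-1}dy=e^{i\pi p}\frac{\pi(-\zeta)^p}{\sin\pi p}.
\]
We also have $\cot(\frac{\pi s}2+\frac\pi6)+\tan(\frac{\pi s}2+\frac\pi3)=2\sqrt3/(2\cos\pi s-1)$. Together these give, for non-real $\zeta$,
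\[
\int_0^\infty\cK_{\chi_e}(\zeta,y)\,y^{i\omega}\frac{dy}y=\frac{(-\zeta)^{i\omega}}{2\cosh\pi\omega-\chi_e}.
\]
By the Plancherel formula for the Mellin transform,
\[
\frac1\rho\int_0^\rho\cK_{\chi_e}\,dy=\frac1{2\pi}\int\frac{(-\zeta/\rho)^{i\omega}\,d\omega}{(1-i\omega)(2\cosh\pi\omega-\chi_e)}.
\]
This grows at most logarithmically as $\zeta$ approaches the positive axis. Finally,
\[
\frac1{2\pi i}\oint_{|\zeta|=r}\Big(1-\frac\zeta r\Big)(-\zeta)^{i\omega}\frac{d\zeta}\zeta=\frac{r^{i\omega}\sinh\pi\omega}{\pi\omega(1+i\omega)}.
\]
Insert~\eqref{steinW} into~\eqref{contour}. The omitted arcs contribute $O(\varphi e^{-\ell^3})$, and so
\begin{equation}\label{stein}
\Big|\E[Y_b\Phi]-\sum_{b'}\Sigma_{bb'}\E[\partial_{b'}\Phi]\Big|\le e^{-\ell^3/2},\qquad
\Sigma_{bb'}=\frac{\cC_{\chi_e}(\ln(\rho_b/\rho_{b'}))}{2\pi^2}.
\end{equation}

\paragraph{The window probability.}
Let $Z$ be an independent Gaussian vector with covariance $\Sigma$. Let $F$ have first and second partial derivatives bounded by $C\ell^2$. Differentiate $\E F(\sqrt s\,Y+\sqrt{1-s}\,Z)$ in $s$ and use~\eqref{stein}. Since the grid has $e^{O(\ell)}$ points, this gives
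\[
|\E F(Y)-\E F(Z)|\le e^{-\ell^3/3}.
\]
Apply this to the two samples in turn, with $F$ a product of smooth cutoffs of width $1/\ell$ in the variables $Y_b-Y_b'$.

On $\Omega$, $Y$ varies by $O(1/\varphi)$ between grid points. For the Gaussian process, $\cC_{\chi_e}(0)-\cC_{\chi_e}(t)\le C|t|$. By the Gaussian maximal inequality, the probability that it varies by more than $1/\ell$ in some grid cell is negligible. In view of~\eqref{XY}, the probability in Proposition~\ref{window} therefore lies between the two numbers
\[
\P\big(Z_{\chi_e}\ge\pm C/\ell\text{ on }[0,L]\big),
\]
up to an error $O(e^{-\ell^3/3})$. This error is much smaller than $e^{-\theta L}$.

It remains to remove the shift of level. By~\eqref{sandwich}, the function $t\mapsto\int_0^L\cC_{\chi_e}(t-s)\,ds$ is at least $c$ on $[0,L]$, and its squared Cameron--Martin norm is at most $CL$. A shift by at least $C/\ell$ on $[0,L]$ can thus be made with squared norm $O(L/\ell^2)=O(1)$. By the Cameron--Martin formula and H\"older's inequality, it changes the logarithm of the probability by $o(L)$. The proposition now follows from~\eqref{theta}.\qed

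\section{Decoupling of scales}\label{appD}

We prove Proposition~\ref{decouple}. Consider one sample, and call the eigenvalues $\lambda_{(j)}$, $j>K$, frozen. Let $\xi$ and $\tilde\xi$ be two frozen configurations compatible with $\Omega$. We show that the conditional law of the $K$ free variables $t$ given $\xi$ is stochastically dominated by their conditional law given $\tilde\xi$, translated by $h=C\varphi\Delta_K$.

Call a frozen index near if $j\le n/2$, and far otherwise. Absorb the far indices into the one-body potential:
\[
V_\xi(t)=V(t)+\sum_{\rm far}U(|t-t_j|).
\]
The rest of the energy is a submodular, translation invariant function of the free and near variables. By~\eqref{XY}, the near variables of $\xi$ are at most those of $\tilde\xi$ plus $h$. So this part of the energy satisfies the inequality required in~\eqref{holley}.

For the one-body part it suffices to show that
\begin{equation}\label{force}
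\partial_tV_\xi(t)\ge\partial_tV_{\tilde\xi}(t-h)
\end{equation}
on the range of the free variables, enlarged by $2h$. On this range, $\lambda=e^t$ is at distance at least $cn$ from the far eigenvalues. Rigidity gives $\sum_{\rm far}|\lambda_j-\tilde\lambda_j|\le C\varphi n$. Hence, by~\eqref{U2},
\[
|\partial_tV_\xi(t)-\partial_tV_{\tilde\xi}(t)|\le C\lambda\varphi/n.
\]
On the other hand $\partial_t^2V_{\tilde\xi}\ge e^t$, so
\[
\partial_tV_{\tilde\xi}(t)-\partial_tV_{\tilde\xi}(t-h)\ge\lambda h/2.
\]
As $\Delta_K\ge c/n$, \eqref{force} holds once the constant in $h$ is large. Holley's inequality gives the claimed domination.

The roles of $\xi$ and $\tilde\xi$ can be exchanged, and the same argument applies to the second sample. Hence, for every real $x$, the conditional probability of $\cA(x)$ under any frozen data compatible with $\Omega$ is at most that of $\cA(x-2h)$ under any other such data. Averaging over one or the other set of data gives the two inequalities, with $h_K=2h$.\qed

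\section{The extreme and bulk indices}\label{appE}

We prove Proposition~\ref{ends} by deforming the first sample, at a small cost in relative entropy.

\paragraph{The cost of a deformation.}
Let $f\le1$ be bounded, Lipschitz and nondecreasing, with derivative $\dot f$. Move each $t_i$ to $t_i+f(t_i)$. The relative entropy of the new law with respect to the old one is
\[
\mathcal S=\E\Big[H(t+f(t))-H(t)-\sum_i\ln(1+\dot f(t_i))\Big].
\]
The part linear in $f$ vanishes by~\eqref{ibp}. All gaps increase and $U''$ is decreasing, so
\begin{equation}\label{cost}
\mathcal S\le\mathcal Q(f):=\E\Big[\sum_{i<j}U''(t_j-t_i)\big(f(t_j)-f(t_i)\big)^2+\sum_i\lambda_if(t_i)^2+\sum_i\dot f(t_i)^2\Big].
\end{equation}
By the entropy inequality, an event of probability at least $1/3$ after the deformation has probability at least $\exp(-3\mathcal S-3\ln2)$ before it.

For an edge and $j\le n/16$, define a ramp $f_j$. It equals $\pm\Delta_j$ for $y\le r_j$, vanishes for $y\ge r_{2j}$, and is linear in $t$ in between. It is nondecreasing in $t$ at either edge. We claim that $\mathcal Q(f_j)\le C$.

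The ramp has width of order $\delta=j\Delta_j$ in $t$, and $\delta\le C$. Put $t_0=\ln\gamma_j$. A pair contributes to the first sum in~\eqref{cost} only if one of its members has $y\le r_{2j}$ and the interval between them meets the ramp. By~\eqref{U2}, it then contributes at most
\[
\frac{C\Delta_j^2}{\delta^2+\sinh^2((t-t_0)/2)},
\]
where $t$ is the other member. The first sum is therefore at most
\[
C\Delta_j^2\,N(r_{2j})\,|\Im w(z_0)|/\delta,\qquad z_0=\gamma_je^{i\min(\delta,1)}.
\]
Step~2 of appendix~\ref{appB} gives $\|\Im w(z_0)\|_{L^2}\le C(|d|+1/\delta)\le C/\Delta_j$. Proposition~\ref{rigid}(a) gives $\|N(r_{2j})\|_{L^2}\le Cj$. So the first sum has bounded expectation. The other two have expectations $O(\gamma_jj\Delta_j^2)=O(1)$ and $O(1/j)$, which proves the claim.

We shall take $f$ to be $M$ times a sum of $O(\ell^4)$ ramps, with $M\le\ell^C$. Since $\mathcal Q$ is a nonnegative quadratic form, $\mathcal S\le\ell^C$.

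\paragraph{The gain.}
Let $k/16<j\le k/8$, $k\le n/2$ and $M\Delta_k\le1$. Suppose that $|N-N_*|=o(k)$ up to $r_{3k/2}$. Then $Mf_j$ moves only eigenvalues that belong to $S_k$, and those moved by the full amount carry a fixed fraction of $S_k$. So it increases both $\pm\ln S_k$ and $\pm\ln(S_k/T)$ by at least $cM\Delta_k$; for the second quantity we work on $\Omega$, where $T-S_k\ge cT$.

Further ramps at the same edge cannot decrease $\pm\ln S_k$, and ramps at the other edge do not touch $S_k$. No further ramp can decrease $\pm\ln(S_k/T)$, because it multiplies the ordered eigenvalues by nondecreasing factors.

\paragraph{The bulk.}
By Proposition~\ref{rigid}(b) and~\eqref{XY}, with probability tending to one,
\[
|X_k|+|\ln(T/T')|\le\ell^C\Delta_k\qquad(k_1\le k\le n/2)
\]
at both edges. Here we used that $\ln(T/T')$ is of order $1/n$ and that $\Delta_k\ge c/n$. Use the ramps at both edges whose index is a power of two in $[k_1/16,n/16]$, and let $M$ be a larger power of $\ell$. After this deformation, $\cM$ has probability tending to one. Hence $\P(\cM)\ge e^{-\ell^C}$.

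\paragraph{The extreme indices.}
Apply Proposition~\ref{rigid}(a) with $k=2k_0$ and $q=2\ell^4$, and put $A=(Cq)^C$. The derivation of~\eqref{XY} applies with $A$ in place of $\varphi$. So, with probability tending to one, $|X_k|\le CA\Delta_k$ for $A^3\le k\le k_0$.

Use the ramps at this edge whose index is a power of two not exceeding $k_0$, with $M=A^2$. After the deformation, the event
\[
\{X_k\ge\Delta_{k_1}\text{ for all }A^3\le k\le k_0\}
\]
has probability tending to one.

For a single $k<A^3$, symmetry gives $\P(X_k\ge0)=1/2$. With probability tending to one, the widest ramp adds at least $\Delta_{k_1}$ to $X_k$. So $\{X_k\ge\Delta_{k_1}\}$ has probability at least $1/3$ after the deformation.

Each of these at most $A^3+1$ events thus has probability at least $e^{-\ell^C}$ before the deformation. They are monotone in the same direction. By FKG their intersection has probability at least $e^{-\ell^C}$, with a larger $C$.\qed

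\end{document}
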